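\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{A short proof of the Baxterisation formula\\ for the fused Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Baxterisation formula of Cramp\'e and Poulain d'Andecy for the fused Hecke algebra. For infinitely many values of the spectral parameter, adding some auxiliary strands turns the fused $R$-matrix into a single $q$-symmetriser. Its coefficients are then read off by counting words in two letters, and they are the terms of the $q$-Vandermonde sum. No induction on the number of strands and no recurrence for the coefficients is needed.
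\end{abstract}

\section{Introduction}

Two classical ways of solving the Yang--Baxter (YB) equation meet in the fused Hecke algebra. The first is Baxterisation \cite{Jo}, which looks for a solution with spectral parameter inside an abstract algebra, so that every local representation of this algebra gives an $R$-matrix. The second is fusion \cite{KRS,Jim}, which makes bundles of strands cross each other and symmetrises each bundle. A fused solution satisfies the YB equation for formal reasons. However, for bundles of $k$ strands it is a product of $k^2$ factors, and the difficulty is to expand this product.

The fused Hecke algebra $H_{k,n}(q)$ was introduced by Cramp\'e and Poulain d'Andecy \cite{CP1} to describe the centralisers of tensor products of $q$-symmetric powers of the vector representation of $U_q(gl_N)$. In \cite{CP2} they found an explicit solution of the YB equation in it, written on the partial elementary braidings. A Temperley--Lieb counterpart had been stated in \cite{ZJ}. Their proof expands the fused product for two bundles of sizes $k$ and $l$ by an induction on $l$, followed by an induction on $k$. It uses a recursion for the $q$-symmetrisers and several rearrangements of braids, and it ends with recurrence relations that the proposed coefficients have to satisfy. Kuan \cite{Ku} observed that, in a stochastic normalisation, the coefficients are $q$-Hahn weights; his proof follows the same double induction. For exterior powers, a different expansion was obtained in \cite{DF} from Howe duality and the known spectral decomposition of the $R$-matrix.

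\paragraph{Main result.}
We prove the formula of \cite{CP2} (Theorem \ref{th:bax} below), for all $k$, $n$ and all admissible $q$, without multiplying out the fused product. It is enough to treat the spectral parameters $u=q^{2m}$ with $m\geq k$ an integer. The strands of the two bundles then carry the labels $1,\dots,k$ and $m+1,\dots,m+k$. We fill the gap with new strands labelled $k+1,\dots,m$. Now all labels are consecutive, and crossing all the strands produces the $q$-symmetriser $S_{[1,k+m]}$. The crossings which involve the new strands are absorbed by smaller symmetrisers, and what remains is
\[
S_{[1,k]}S_{[k+1,k+m]}\ X_m\ S_{[1,k]}S_{[k+1,k+m]}=S_{[1,k+m]}\ ,
\]
where $X_m$ is the fused product. The right hand side is an explicit sum over permutations, and grouping its terms by double cosets gives all the coefficients at once.

The ingredients are classical. Lemma \ref{lem:paths} is the fusion procedure of \cite{KRS,Jim}, phrased with the Yang--Baxter elements of \cite{LLT}, and we deduce the YB equation from the product form as in \cite{CP2}. Lemma \ref{lem:cosets} is a double coset calculation familiar from $q$-Schur algebras. For $k=1$, the identity above is the Hecke form of Wenzl's recursion \cite{We}. Continuation from integer powers of $q$ is a common device for vertex models, where it is applied to the spin (see \emph{e.g.} \cite{BP}). To our knowledge, the new point is the use of auxiliary strands to determine the coefficients. Both lemmas are proved below, and we rely only on textbook facts, which are stated in Section \ref{sec:alg}.

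\paragraph{Organisation of the paper.}
Section \ref{sec:alg} collects the definitions and these facts. The formula is stated in Section \ref{sec:formula} and proved in Section \ref{sec:proof}.

\section{Fused Hecke algebra}\label{sec:alg}

We write $[L]_q=q^{L-1}+q^{L-3}+\dots+q^{1-L}$ and
\[
[L]_q!=[1]_q\cdots[L]_q\ ,\qquad \qb{L}{p}=\frac{[L]_q!}{[p]_q!\,[L-p]_q!}\ ,\qquad (a;q)_p=\prod_{r=0}^{p-1}(1-aq^r)\ .
\]
Throughout, $k$ and $n$ are positive integers, and $q\in\mathbb{C}^\times$ satisfies $[k]_q!\neq0$.

\paragraph{Hecke algebra and symmetrisers.}
The Hecke algebra $H_N(q)$ is the quotient of the algebra of the braid group on $N$ strands by the relations $\si_i^2=(q-q^{-1})\si_i+1$, where $\si_i$ takes strand $i$ over strand $i+1$. We view $H_N(q)$ inside $H_{N+1}(q)$ by adding a strand on the right. The standard basis consists of the elements $\si_w=\si_{i_1}\cdots\si_{i_r}$, where $w=s_{i_1}\cdots s_{i_r}$ is a reduced expression of $w\in\Sym_N$. The length $\ell(w)=r$ is the number of inversions of $w$.

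Let $\eps$ be the character given by $\eps(\si_i)=q$. The $q$-symmetriser on the strands $a,\dots,b$ is
\begin{equation}\label{eq:S}
S_{[a,b]}=\frac{\sum_w q^{\ell(w)}\si_w}{\sum_w q^{2\ell(w)}}\ ,
\end{equation}
where $w$ runs over the permutations of $\{a,\dots,b\}$. It is defined when the denominator, a power of $q$ times $[b-a+1]_q!$, is non-zero. It satisfies $\eps(S_{[a,b]})=1$ and
\begin{equation}\label{eq:abs}
hS_{[a,b]}=S_{[a,b]}h=\eps(h)S_{[a,b]}\qquad\text{for all }h\in\langle\si_a,\dots,\si_{b-1}\rangle\ .
\end{equation}

\paragraph{Three facts on permutations.}
\begin{itemize}
\item[(F1)] Any two reduced expressions of a permutation are related by a sequence of replacements $s_is_j\leftrightarrow s_js_i$ with $|i-j|>1$, and $s_is_{i+1}s_i\leftrightarrow s_{i+1}s_is_{i+1}$ (Matsumoto's theorem \cite[\S1.2]{GP}).
\item[(F2)] If $W,W'$ are standard parabolic subgroups and $d$ has minimal length in $WdW'$, then every element of $WdW'$ can be written $w=xdy$ with $x\in W$, $y\in W'$ and $\ell(w)=\ell(x)+\ell(d)+\ell(y)$ \cite[\S2.1]{GP}.
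\item[(F3)] For a word $\omega$ in the letters $0,1$, let $\inv(\omega)$ count the pairs formed by a $1$ and a later $0$. The sum of $q^{2\inv(\omega)}$ over the words with $a$ zeros and $b$ ones is $q^{ab}\qb{a+b}{a}$ \cite[\S1.7]{St}.
\end{itemize}

\paragraph{Fused braids.}
We follow \cite{CP1,CP2}. A fused braid is obtained from a braid on $nk$ strands by attaching its top ends, in consecutive groups of $k$, to $n$ ellipses, and likewise its bottom ends. The space $H_{k,n}(q)$ is spanned by the fused braids, subject to the Hecke relation and to the following rule: a crossing $\si_j^{\pm1}$ next to an ellipse, between two strands attached to it, may be replaced by $q^{\pm1}$. To multiply two fused braids, one stacks them and replaces each middle ellipse by the $q$-symmetriser on its $k$ strands.

Let $\pi:H_{nk}(q)\to H_{k,n}(q)$ be the linear map which attaches the ellipses, and consider the idempotent
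\[
P=S_{[1,k]}S_{[k+1,2k]}\cdots S_{[(n-1)k+1,nk]}\ .
\]
The rule at the ellipses gives $\pi(Ph)=\pi(hP)=\pi(h)$, and the definition of the product reads $\pi(h)\pi(h')=\pi(hPh')$. Hence $\pi$ restricts to a morphism of algebras
\begin{equation}\label{eq:pi}
PH_{nk}(q)P\longrightarrow H_{k,n}(q)\ .
\end{equation}
It is an isomorphism \cite{CP1}, but we will not need this.

\paragraph{Partial elementary braidings.}
For $0\leq p\leq k$, let $w_p\in\Sym_{2k}$ exchange $j$ and $j+p$ for $k-p<j\leq k$, and fix the other letters. It has length $p^2$. In the braid $\tau_p=\si_{w_p}$, the strands $k-p+1,\dots,k$ pass over the strands $k+1,\dots,k+p$. For $h\in H_{2k}(q)$ and $1\leq i<n$, let $h^{[i]}\in H_{nk}(q)$ be the image of $h$ under the shift $\si_j\mapsto\si_{j+(i-1)k}$. The partial elementary braidings are
\[
\Sigma_i^{(k;p)}=\pi\bigl(\tau_p^{[i]}\bigr)=\pi\bigl(P\tau_p^{[i]}P\bigr)\ .
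\]

\section{Baxterisation formula in $H_{k,n}(q)$}\label{sec:formula}

\begin{thm}[{\cite[Theorem 3.1]{CP2}}]\label{th:bax}
For $1\leq i\leq n-1$, set
\begin{equation}\label{eq:R}
\check R_i^{(k)}(u)=\sum_{p=0}^k a_p(u)\,\Sigma_i^{(k;p)}\ ,\qquad
a_p(u)=(-q)^{k-p}\qb{k}{p}^2\frac{(q^{-2};q^{-2})_{k-p}}{(uq^{-2p};q^{-2})_{k-p}}\ .
\end{equation}
If $1\leq i\leq n-2$ and $u,v,uv$ avoid the poles $1,q^2,\dots,q^{2k-2}$, then in $H_{k,n}(q)$
\begin{equation}\label{eq:YB}
\check R_i^{(k)}(u)\check R_{i+1}^{(k)}(uv)\check R_i^{(k)}(v)=\check R_{i+1}^{(k)}(v)\check R_i^{(k)}(uv)\check R_{i+1}^{(k)}(u)\ .
\end{equation}
\end{thm}

The proof occupies Section \ref{sec:proof}. In the arXiv version of \cite{CP2}, the last argument in the theorem is misprinted as $v$; Equation \eqref{eq:YB} is the one given in the introduction of that paper.

\paragraph{Special values of the spectral parameter.}
Let $q>1$ be real and let $m\geq k$ be an integer. Since $1-q^{2d}=-q^d(q-q^{-1})[d]_q$ and $1-q^{-2d}=q^{-d}(q-q^{-1})[d]_q$, we have
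\[
a_p(q^{2m})=\qb{k}{p}^2\ \prod_{r=1}^{k-p}\frac{-q(1-q^{-2r})}{1-q^{2(m-k+r)}}
=\qb{k}{p}^2\ \prod_{r=1}^{k-p}\frac{q^{1-2r-(m-k)}\,[r]_q}{[m-k+r]_q}\ ,
\]
that is,
\begin{equation}\label{eq:special}
a_p(q^{2m})=\qb{m}{k}^{-1}b_p(m)\ ,\qquad\text{where}\quad b_p(m)=q^{-(k-p)(m-p)}\qb{k}{p}\qb{m}{p}\ .
\end{equation}

\begin{exa}
For $k=m=2$, we get
\[
\check R_i^{(2)}(q^4)=q^{-4}\,\Sigma_i^{(2;0)}+q^{-1}[2]_q^2\,\Sigma_i^{(2;1)}+\Sigma_i^{(2;2)}\ .
\]
As $q\to1$, the coefficients become $1,4,1$. They count the rearrangements of the word $0011$ having $0$, $1$ or $2$ ones in the first half. We shall see that a count of this kind gives the coefficients in general.
\end{exa}

\section{Proof of the Baxterisation formula}\label{sec:proof}

The argument has four steps:
\begin{itemize}
\item we reduce to real $q>1$ and to spectral parameters of the form $q^{2m}$;
\item we define the fused product $X_m$ as the weight of a path;
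\item we expand a $q$-symmetriser over double cosets and, by filling the gap, obtain the expansion of $X_m$;
\item we recognise the two sides of \eqref{eq:YB} as the weights of two paths with the same ends.
\end{itemize}

\paragraph{Reduction to special values.}
By \eqref{eq:pi}, it suffices to prove \eqref{eq:YB} in $H_{nk}(q)$, with $\Sigma_i^{(k;p)}$ replaced by $P\tau_p^{[i]}P$. We read \eqref{eq:R} in this way from now on. In the standard basis, each coordinate of the difference of the two sides of \eqref{eq:YB} is a polynomial $f(q,u,v)$ divided by a product of factors $q$, $[k]_q!$ and $1-zq^{-2j}$, with $z\in\{u,v,uv\}$ and $0\leq j<k$. These factors are non-zero under the hypotheses of the theorem, so we must show that $f=0$. It is enough to do so for
\begin{equation}\label{eq:grid}
q\in\mathbb{R}_{>1}\ ,\qquad u=q^{2m}\ ,\quad v=q^{2m'}\ ,\qquad m,m'\in\mathbb{Z}_{\geq k}\ ,
\end{equation}
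because for each of these infinitely many $q$, the pairs $(u,v)$ form a product of two infinite sets. We assume \eqref{eq:grid} below. In particular, all $q$-symmetrisers are defined.

\paragraph{Products of $R$-matrices.}
For an integer $d\geq1$, put
\[
r_i(d)=\frac{[d]_q\,\si_i+q^{-d}}{[d+1]_q}\ .
\]
This is the usual $R$-matrix of the Hecke algebra, normalised by $\eps(r_i(d))=1$. We have $\si_ir_i(1)=q\,r_i(1)$ and
\begin{equation}\label{eq:yb1}
r_i(d)\,r_{i+1}(d+e)\,r_i(e)=r_{i+1}(e)\,r_i(d+e)\,r_{i+1}(d)\ .
\end{equation}
Indeed, $r_i(d)$ is proportional to $\si_i+c_d$, where $c_d=(q-q^{-1})/(q^{2d}-1)$. The difference of the two sides is therefore proportional to
\[
\bigl(c_{d+e}(q-q^{-1}+c_d+c_e)-c_dc_e\bigr)(\si_i-\si_{i+1})=0\ .
\]

Let $x=(x_1,\dots,x_N)$ be a sequence of distinct integers. If $x_i<x_{i+1}$, we allow the exchange of these two entries and call it a \emph{step} at position $i$, of weight $r_i(x_{i+1}-x_i)\in H_N(q)$. A \emph{path} is a succession of steps, and its weight is the product of their weights from left to right. The character $\eps$ takes the value $1$ on every weight.

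\begin{lem}\label{lem:paths}
\begin{itemize}
\item[(i)] Two paths with the same ends have the same weight.
\item[(ii)] If $x_a,\dots,x_b$ are consecutive integers in increasing order, then there is a path which reverses this segment, and its weight is $S_{[a,b]}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) A path exchanges any two entries at most once, so it spells a reduced expression of the permutation relating its ends. By (F1), it suffices to see that each replacement turns a path into a path of equal weight. This is clear for two distant steps. The steps at $i,i+1,i$, like the steps at $i+1,i,i+1$, are allowed exactly when the three entries concerned are increasing, and the two weights then agree by \eqref{eq:yb1}.

(ii) Make steps inside the segment, in any order, until none is possible. The segment is then reversed. Let $F$ be the weight obtained. The first step can be taken at any position $a\leq i<b$, and has weight $r_i(1)$. So (i) gives $\si_iF=qF$ for all these $i$, whence $S_{[a,b]}F=F$. On the other hand, $S_{[a,b]}F=S_{[a,b]}$ by \eqref{eq:abs}.
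\end{proof}

For $m\geq k$, let $A=(1,\dots,k)$ and $B=(m+1,\dots,m+k)$. We denote concatenation by juxtaposition and reversal by a bar. Define
\[
X_m=\text{the weight of a path }AB\to BA\ ,\qquad Q_m=S_{[1,k]}S_{[k+1,k+m]}\ .
\]
Thus $X_m\in H_{2k}(q)$ and $Q_m\in H_{k+m}(q)$. By Lemma \ref{lem:paths}, the paths $AB\to BA\to\overline{B}\,\overline{A}$ and $AB\to\overline{A}\,\overline{B}\to\overline{B}\,\overline{A}$ show that $X_mQ_k\in Q_kH_{2k}(q)$. As $Q_k$ is an idempotent,
\begin{equation}\label{eq:fus}
Q_kX_mQ_k=X_mQ_k\ .
\end{equation}

\paragraph{Expansion of the symmetriser.}

\begin{lem}\label{lem:cosets}
For $m\geq k$, the elements $Q_m\tau_pQ_m$, $0\leq p\leq k$, form a basis of $Q_mH_{k+m}(q)Q_m$, and
\begin{equation}\label{eq:expS}
S_{[1,k+m]}=\qb{k+m}{k}^{-1}\ \sum_{p=0}^k b_p(m)\,Q_m\tau_pQ_m\ .
\end{equation}
\end{lem}

\begin{proof}
Let $W=\Sym_k\times\Sym_m$. To $w\in\Sym_{k+m}$, associate the word whose $j$-th letter is $0$ if $w(j)\leq k$, and $1$ otherwise. This identifies the cosets $Ww$ with the words $\omega$ having $k$ zeros and $m$ ones. Write $\omega=\omega'\omega''$ with $\omega'$ of length $k$. Right multiplication by $W$ permutes the letters of $\omega'$ and of $\omega''$ separately. So the double cosets are the sets $D_p$, $0\leq p\leq k$, defined by the condition that $\omega'$ has $p$ ones, or equivalently that $\omega''$ has $p$ zeros. On $D_p$ we have
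\begin{equation}\label{eq:inv}
\inv(\omega)=p^2+\inv(\omega')+\inv(\omega'')\ .
\end{equation}
Since $\ell(w)\geq\inv(\omega)$, the element $w_p\in D_p$ has minimal length. Then (F2) and \eqref{eq:abs} give
\begin{equation}\label{eq:red}
Q_m\si_wQ_m=q^{\ell(w)-p^2}\,Q_m\tau_pQ_m\qquad\text{for }w\in D_p\ .
\end{equation}
Hence the elements $Q_m\tau_pQ_m$ span. They are independent, because $Q_m\tau_pQ_m$ is a combination of the $\si_w$ with $w\in D_p$, and its image under $\eps$ is $q^{p^2}\neq0$.

Now write $Z(D)=\sum_{w\in D}q^{2\ell(w)}$. By \eqref{eq:S} and \eqref{eq:red}, the coefficient of $Q_m\tau_pQ_m$ in $S_{[1,k+m]}=Q_mS_{[1,k+m]}Q_m$ is $q^{-p^2}Z(D_p)/Z(\Sym_{k+m})$. An inversion of $w$ involves two values $\leq k$, or two values $>k$, or else is counted by $\inv(\omega)$. Therefore $Z(Ww)=Z(W)\,q^{2\inv(\omega)}$. By \eqref{eq:inv} and (F3), the coefficient is
\[
q^{-p^2}\ \frac{q^{2p^2}\cdot q^{p(k-p)}\qb{k}{p}\cdot q^{p(m-p)}\qb{m}{p}}{q^{km}\qb{k+m}{k}}=\qb{k+m}{k}^{-1}b_p(m)\ .\qedhere
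\]
\end{proof}

\paragraph{Filling the gap.}

\begin{prop}\label{prop:gap}
For $m\geq k$, we have $Q_mX_mQ_m=S_{[1,k+m]}$ and
\begin{equation}\label{eq:expX}
X_mQ_k=\qb{k+m}{k}^{-1}\ \sum_{p=0}^k b_p(m)\,Q_k\tau_pQ_k\ .
\end{equation}
\end{prop}

\begin{proof}
Let $G=(k+1,\dots,m)$, which is empty if $m=k$. We reverse $AGB=(1,\dots,k+m)$ in three stages:
\[
AGB\ \xrightarrow{\ \ h\ \ }\ ABG\ \xrightarrow{\ \ X_m\ \ }\ BAG\ \xrightarrow{\ \ Q_m\ \ }\ \overline{B}\ \overline{AG}\ .
\]
Here $h$ denotes the weight of the first stage. The last stage has weight $Q_m$ by Lemma \ref{lem:paths}(ii), applied to $B$ and to $AG=(1,\dots,m)$. In the picture, each line is a bundle of strands and the shaded ellipses are $q$-symmetrisers.
\begin{center}
\begin{tikzpicture}[scale=0.42]
\node at (0,7.7) {$A$};\node at (3,7.7) {$G$};\node at (6,7.7) {$B$};
\draw[very thick] (0,7) -- (0,4.5) ..controls +(0,-1.3) and +(0,1.3).. (3,2) -- (3,0.2);
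\draw[very thick,dashed] (3,7) ..controls +(0,-1.3) and +(0,1.3).. (6,4.5) -- (6,0.2);
\draw[very thick] (6,7) ..controls +(0,-1.3) and +(0,1.3).. (3,4.5) ..controls +(0,-1.3) and +(0,1.3).. (0,2) -- (0,0.2);
\fill[gray,opacity=0.4] (0,1) ellipse (1cm and 0.4cm);
\fill[gray,opacity=0.4] (4.5,1) ellipse (2.5cm and 0.4cm);
\node at (9,5.75) {$h$};\node at (9,3.25) {$X_m$};\node at (9,1) {$Q_m$};
\end{tikzpicture}
\end{center}
Lemma \ref{lem:paths} gives $S_{[1,k+m]}=hX_mQ_m$. The element $h$ involves only the $\si_j$ with $j>k$, so $Q_mh=Q_m$ by \eqref{eq:abs}. Multiplying on the left by $Q_m$, we obtain the first claim.

By \eqref{eq:fus} and Lemma \ref{lem:cosets} for $m=k$, we can write $X_mQ_k=\sum_p\gamma_p\,Q_k\tau_pQ_k$ with scalars $\gamma_p$. Multiply on both sides by $Q_m$. Since $Q_mQ_k=Q_kQ_m=Q_m$, the result is
\[
S_{[1,k+m]}=\sum_{p=0}^k\gamma_p\,Q_m\tau_pQ_m\ .
\]
By Lemma \ref{lem:cosets}, the $\gamma_p$ are the coefficients in \eqref{eq:expS}.
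\end{proof}

\paragraph{Braided Yang--Baxter equation.}
Shift \eqref{eq:fus} and \eqref{eq:expX} to the bundles $i$ and $i+1$, and multiply by the other factors of $P$, which commute with the shifted elements. Together with \eqref{eq:special}, this gives
\[
\check R_i^{(k)}(q^{2m})=\kappa_m\,X_m^{[i]}P\qquad\text{and}\qquad PX_m^{[i]}P=X_m^{[i]}P\ ,
\]
where $\kappa_m=\qb{k+m}{k}\big/\qb{m}{k}$. Insert the first relation in \eqref{eq:YB}, and use the second to remove the inner factors $P$ from left to right. Up to the common scalar $\kappa_m\kappa_{m+m'}\kappa_{m'}$, the two sides become
\[
X_m^{[i]}X_{m+m'}^{[i+1]}X_{m'}^{[i]}\,P\qquad\text{and}\qquad X_{m'}^{[i+1]}X_{m+m'}^{[i]}X_m^{[i+1]}\,P\ .
\]
Let $C=(m+m'+1,\dots,m+m'+k)$. The weight of a step depends only on its position and on the difference of the two entries. So the two triple products are the weights, shifted by $(i-1)k$, of the paths
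\begin{gather*}
ABC\to BAC\to BCA\to CBA\ ,\\
ABC\to ACB\to CAB\to CBA\ .
\end{gather*}
They are equal by Lemma \ref{lem:paths}(i). This proves Theorem \ref{th:bax}.\qed

\begin{rem}
Applying $\eps$ to \eqref{eq:expS} gives the $q$-Vandermonde identity $\sum_p q^{p^2}b_p(m)=\qb{k+m}{k}$. It is a by-product of the proof and was not used in it. If the $q$-symmetriser is viewed as the Mallows measure on permutations, as in \cite{Bu}, then the normalised terms of this sum give the law of the number of strands which leave the first bundle. This explains why a probability distribution appears in \cite{Ku}.
\end{rem}

\begin{rem}
The argument also gives the expansion for bundles of sizes $k\leq l$. Take $B=(m+1,\dots,m+l)$, let $X$ be the weight of $AB\to BA$, and set $P^{(a,b)}=S_{[1,a]}S_{[a+1,a+b]}$. The path of Proposition \ref{prop:gap} shows that $P^{(k,l+m-k)}XP^{(l,m)}=S_{[1,l+m]}$. In Lemma \ref{lem:cosets}, the words now have length $l+m$ and $k$ zeros, they are cut after $l$ letters, and $p$ is the number of zeros after the cut. The number $p^2$ is replaced by $p(l-k+p)$, and $\tau_p$ by the braid $\tau'_p$ taking the strands $k-p+1,\dots,k$ over the strands $k+1,\dots,l+p$. The same count yields
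\[
XP^{(l,k)}=\qb{l+m}{k}^{-1}\ \sum_{p=0}^k q^{-(k-p)(m-p)}\qb{l}{k-p}\qb{m}{p}\,P^{(k,l)}\tau'_pP^{(l,k)}\ .
\]
Up to normalisation, this is the mixed formula of \cite[Lemma 4.2]{CP2} at the points $u=q^{2m}$, which determine it as a rational function of $u$.
\end{rem}

\end{document}
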